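\documentclass[10pt]{article}
\usepackage{amsmath,latexsym,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A spectral form of Bourgain's slicing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, up to a universal constant, the box has the largest Neumann eigenvalues among log-concave measures with a given covariance matrix. The constant depends neither on the dimension nor on the index $k$ of the eigenvalue, and the limit $k\to\infty$ is the slicing theorem. For isotropic measures and $k=e^{o(n)}$ we obtain the sharper bound $\lambda_k(\mu)\le(1+o(1))(\lambda_k(\gamma_n)+1)$, where $\gamma_n$ is the standard Gaussian measure.
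\end{abstract}

\noindent\textbf{\small AMS Subject Classification: Primary 52A23; Secondary 35P15, 60H30}

\section{Introduction}
\subsection{\normalsize the main results}

This note extends Bourgain's slicing theorem from the volume of a convex body to its whole spectrum. The theorem says that a convex body in $\R^n$ has at least $c^n$ times the volume of the box with the same covariance matrix. By Weyl's law, the volume is determined by the asymptotics of the Neumann eigenvalues. So the slicing theorem compares two spectra at infinity, and one may ask whether the comparison holds at every index.

Let $\mu$ be a log-concave probability measure with a density on $\R^n$. Let $H^1(\mu)$ be the completion of $C_c^\infty(\R^n)$ in the norm $(\int(f^2+|\nabla f|^2)d\mu)^{1/2}$, and set
$$
\lambda_k(\mu)=\inf_{\substack{E\subseteq H^1(\mu)\\ \dim E=k+1}}\ \sup_{0\ne f\in E}\frac{\int|\nabla f|^2d\mu}{\int f^2d\mu},\qquad k\ge0 .
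$$
For the uniform measure on a convex body $K$ these are the Neumann eigenvalues $\lambda_k(K)$. Denote by $\sigma_1^2\ge\cdots\ge\sigma_n^2$ the eigenvalues of the covariance matrix of $\mu$. Up to a rotation, the box with this covariance matrix is
$$
Q_\mu=\prod_{i=1}^n[-\sqrt3\sigma_i,\sqrt3\sigma_i].
$$
Its eigenvalues are the numbers $\frac{\pi^2}{12}\sum_i j_i^2/\sigma_i^2$ with $j\in\mathbb{Z}_{\ge0}^n$. Our main result is the following.

\begin{theorem}\label{main}
There is a universal constant $C>0$ such that for every $n\ge1$, every log-concave probability measure $\mu$ with a density on $\R^n$ and every $k\ge1$,
$$
\lambda_k(\mu)\le C\lambda_k(Q_\mu).
$$
\end{theorem}

The bound is attained by the box, up to the value of $C$, for every covariance matrix and every index. Let $K$ have volume one and covariance matrix $L_K^2\,\mathrm{Id}$. Its box has volume $(12L_K^2)^{n/2}$, so letting $k\to\infty$ in Theorem \ref{main} gives $12L_K^2\le C$, which is the slicing theorem.

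Call $\mu$ isotropic if it is centered with identity covariance. The eigenvalue $\lambda_k(\gamma_n)$ of the standard Gaussian measure is the least integer $d$ with $\binom{n+d}{d}>k$. For $2\le k<2^n$ it is of order
$$
1+\frac{\log k}{\log(2+n/\log k)} .
$$
When the index is subexponential, the Gaussian measure is extremal with the asymptotically optimal constant.

\begin{theorem}\label{sharp}
For every $\varepsilon\in(0,1)$ there is $c(\varepsilon)>0$ such that for every isotropic log-concave $\mu$ on $\R^n$ and every $k\ge1$ with $\log(k+1)\le c(\varepsilon)n$,
$$
\lambda_k(\mu)\le(1+\varepsilon)\big(\lambda_k(\gamma_n)+1\big).
$$
\end{theorem}

No reverse inequality holds in general, since the exponential distribution has $\lambda_k=1/4$ for all $k\ge1$. For subgaussian measures, Theorem \ref{main} and the logarithmic Sobolev inequality of \cite{OAI1} determine exponentially many eigenvalues up to a constant factor.

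\begin{corollary}\label{cor}
Let $X$ have an isotropic log-concave law $\mu$ on $\R^n$, and assume that $\E e^{\langle X,\theta\rangle^2/b^2}\le2$ for every unit vector $\theta$. Then
$$
cb^{-2}\lambda_k(\gamma_n)\le\lambda_k(\mu)\le C\lambda_k(\gamma_n),\qquad 1\le k<2^n,
$$
where $c,C>0$ are universal. The upper bound does not need the subgaussian assumption.
\end{corollary}

These results strengthen the slicing theorem but do not reprove it, as it is an input to Theorem \ref{main}. They also do not settle two major questions of the subject that remain open: the infimum convolution conjecture \cite{LW08} and the sharp slicing constant for symmetric bodies.

\subsection{\normalsize a short account of the previous development}

$\mathbf{A})$\ Guan \cite{G24} bounded the slicing constant by $C\log\log n$, through a new estimate for the covariance process of stochastic localization. Klartag and Lehec \cite{KL25a} deduced the slicing theorem from that estimate, and Bizeul \cite{B25} gave another proof. We use the theorem in its functional form: the density $f$ of an isotropic log-concave measure on $\R^\ell$ satisfies
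\begin{align}\label{slice}
\sup f\le C^\ell .
\end{align}
Klartag and Lehec \cite{KL25b} then proved the thin shell conjecture: an isotropic log-concave vector $X$ in $\R^\ell$ satisfies
\begin{align}\label{shell}
\mathrm{Var}(|X|^2)\le C\ell .
\end{align}
Proofs of the KLS conjecture, which states that $\lambda_1(\mu)\ge c\sigma_1^{-2}$, appeared in October 2026 \cite{SZ26,BKL26,BK26}. The preprint \cite{OAI2} identifies the simplex as the extremal body in the slicing problem. In spectral terms, the KLS theorem concerns $k=1$ and the slicing theorem concerns $k\to\infty$.

$\mathbf{B})$\ We recall Eldan's stochastic localization \cite{E13}, in the form described in \cite{KP21,KL24}. Let $X$ be isotropic and log-concave in $\R^\ell$, and let $(B_s)$ be an independent Brownian motion. Set
$$
\theta_s=sX+B_s,\qquad a_s=\E[X\,|\,\theta_s],\qquad A_s=\mathrm{Cov}(X\,|\,\theta_s).
$$
Then $\tilde B_s=\theta_s-\int_0^sa_r\,dr$ is a Brownian motion in the filtration of $(\theta_s)$, and
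\begin{align}\label{mart}
X=\int_0^\infty A_s\,d\tilde B_s,\qquad 0\le A_s\le s^{-1}\mathrm{Id}.
\end{align}
We need the following form of Guan's estimate, proved in \cite{KL25b}. There are universal constants $C,\alpha>0$ such that
\begin{align}\label{guan}
\E\,\#\{\text{eigenvalues of }A_s\text{ larger than }3\}\le C\ell\,e^{-s^{-\alpha}},\qquad s>0 .
\end{align}
The assumption of compact support in \cite{KL25b} is removed by truncation and Fatou's lemma.

$\mathbf{C})$\ We turn to higher eigenvalues. Kr\"oger \cite{Kr92} proved that $\lambda_k(K)\le Cn\,(k/\mathrm{Vol}(K))^{2/n}$. Together with (\ref{slice}), this gives Theorem \ref{main} for isotropic bodies when $k\ge2^n$, but only $\lambda_k\le Cn$ for smaller $k$. For convex bodies, a comparison with a box whose constant depends on $n$ follows from John's theorem and the domain monotonicity of Funano \cite{F23}. In the other direction, E.~Milman \cite{M18} used Caffarelli's contraction theorem to prove that $\lambda_k(\mu)\ge\lambda_k(\gamma_n)$ when $\mu$ is more log-concave than $\gamma_n$. Theorems \ref{main} and \ref{sharp} are reverse forms of this comparison and need no curvature assumption. We know of no earlier dimension-free upper bound that is sharp at every index.

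\subsection{\normalsize introduction of the proof}

We do not construct individual test functions. We construct one map $F$ from $\R^n$ to a Hilbert space which has small Dirichlet energy and whose values at independent points are nearly orthogonal. Such a map cannot be approximated by few eigenfunctions (Lemma \ref{rank}). This averaging over test functions is in the spirit of \cite{Kr92}.

In the isotropic case the map is essentially $x\mapsto(x/|x|)^{\otimes d}$, with energy about $d$. Tensor powers are a classical tool for bounding ranks \cite{W74,A09}. The point is to bound the $2d$-th moment of the cosine between two independent samples, after an exceptional set is removed. Lemma \ref{info} supplies this bound: $q$ nats of information explain little more than $q$ units of the variance of an isotropic log-concave vector. Here we use (\ref{guan}). The splitting of the martingale (\ref{mart}) goes back to Eldan and Lehec \cite{EL14}, and related arguments underlie the mean width bounds of \cite{B26,PP26}. Selections with a bound on their mutual information are also used by Zhang \cite{Z26}.

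For a general covariance matrix, the longest directions are resolved by Gaussian windows, and the tensor map is applied to the conditional measure in each window. Lemma \ref{count} shows that one scale of windows and one tensor degree account for the entire spectrum of the box below a given level.

The letters $c,C$ denote positive universal constants that may change from line to line. We write $I(X;W)$ for mutual information and $\log_+=\max(\log,0)$. For a Hilbert-valued map, $|\nabla F|^2=\sum_i|\partial_iF|^2$ and $\|F\|^2=\int|F|^2d\mu$. Let $-L$ be the self-adjoint operator of the form $\int|\nabla f|^2d\mu$, and let $\cN_\mu(\lambda)$ be the rank, possibly infinite, of its spectral projection on $[0,\lambda]$. Then $\cN_\mu(\lambda)\ge k+1$ implies $\lambda_k(\mu)\le\lambda$.

\section{assistant maps}

This section prepares the following estimate, which is proved in Section 3.

\begin{proposition}\label{key}
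There are universal constants $c_1,C_1>0$ with the following property. Let $\mu$ be as in Theorem \ref{main}, let $t>0$, and let $0\le m\le p\le n$ and $d\ge0$ be integers. Assume either that $d=0$ and $m\ge1$, or that $1\le d\le c_1p$ and $4m\le p$. Then
\begin{align}\label{keyineq}
\log\cN_\mu\Big(C_1\Big(\frac mt+\frac d{\sigma_p^2}\Big)\Big)\ge\frac12\sum_{i=1}^m\log\frac{\sigma_i^2}t+\frac d2\log\frac p{2d}-C_1(m+1),
\end{align}
where the middle term on the right is zero if $d=0$.
\end{proposition}

\begin{lemma}\label{rank}
Let $H$ be a separable real Hilbert space. Let $F:\R^n\to H$ be bounded and Lipschitz, let $G\in L^2(\mu;H)$, and assume that
$$
\int|\nabla F|^2d\mu\le\mathcal{E},\qquad\iint\langle G(x),G(x')\rangle^2d\mu(x)d\mu(x')\le D .
$$
If $\Lambda,\kappa>0$ satisfy $\|F\|^2-\mathcal{E}/\Lambda\ge(\|F-G\|+\kappa)^2$, then $\cN_\mu(\Lambda)\ge\kappa^4/D$.
\end{lemma}
\noindent\textbf{Proof}\ Let $\Pi$ be the spectral projection of $-L$ on $[0,\Lambda]$, applied to each coordinate in $H$. We may assume that its rank is finite. The spectral theorem gives $\|\Pi F\|^2\ge\|F\|^2-\mathcal{E}/\Lambda$. Hence $\|\Pi G\|\ge\|\Pi F\|-\|F-G\|\ge\kappa$.

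Let $T$ be the operator on $L^2(\mu)$ with kernel $\langle G(x),G(x')\rangle$. Then
$$
\kappa^2\le\|\Pi G\|^2=\mathrm{Tr}(\Pi T)\le\|\Pi\|_{HS}\|T\|_{HS}\le\big(\cN_\mu(\Lambda)D\big)^{1/2}.
$$
\qed

\begin{lemma}\label{info}
Let $X$ be isotropic and log-concave in $\R^\ell$. Let $0<q\le\ell/2$, and let $W$ be a random variable with $I(X;W)\le q$. Then
$$
\E\big|\E[X\,|\,W]\big|^2\le Cq\,\log^C(e\ell/q).
$$
\end{lemma}
\noindent\textbf{Proof}\ Take $(B_s)$ independent of $(X,W)$, and let $t\in(0,1]$. Let $P_s$ be the spectral projection of $A_s$ on $(3,\infty)$. Using (\ref{mart}), write
$$
X=X'+X'',\qquad X''=\int_0^tA_sP_s\,d\tilde B_s .
$$
By (\ref{mart}) and (\ref{guan}),
\begin{align}\label{bad}
\E|X''|^2\le C\ell\int_0^ts^{-2}e^{-s^{-\alpha}}ds\le C\ell\,e^{-t^{-\alpha}/2}.
\end{align}

The quadratic variation matrix of the martingale defining $X'$ is at most $(9t+t^{-1})\mathrm{Id}\le10t^{-1}\mathrm{Id}$. Therefore $\log\E e^{\langle\xi,X'\rangle}\le5|\xi|^2/t$ for all $\xi\in\R^\ell$. Let $h(w)$ be the relative entropy of the law of $X'$ given $W=w$ with respect to the law of $X'$. The variational formula for entropy gives
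$$
\langle\xi,\E[X'\,|\,W=w]\rangle\le h(w)+5|\xi|^2/t .
$$
Optimizing in $\xi$, we get $|\E[X'\,|\,W=w]|^2\le20h(w)/t$. Since $X'$ is a functional of $(\theta_s)$, data processing gives $\E h(W)=I(X';W)\le I(X;W)\le q$. Together with (\ref{bad}), this yields
$$
\E\big|\E[X\,|\,W]\big|^2\le40q/t+C\ell\,e^{-t^{-\alpha}/2}.
$$
Choose $t=(2\log(\ell/q))^{-1/\alpha}$, which is at most one. \qed

\begin{lemma}\label{tensor}
For every $\eta\in(0,1)$ there is $c_2(\eta)>0$ with the following property. Let $\nu$ be an isotropic log-concave measure on $\R^\ell$, and let $d$ be an integer with $1\le d\le c_2(\eta)\ell$. Then there are a Lipschitz map $\Psi:\R^\ell\to(\R^\ell)^{\otimes d}$ and a Borel set $S$ such that
\begin{align}
&|\Psi|\le1,\qquad|\nabla\Psi|^2\le(1+\eta)d\ \text{ a.e.},\qquad\nu(S)\ge1-\eta,\qquad|\Psi|=1\text{ on }S,\label{t1}\\
&\iint_{S\times S}\langle\Psi(x),\Psi(y)\rangle^2d\nu(x)d\nu(y)\le(d/\ell)^{(1-\eta)d}.\label{t2}
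\end{align}
\end{lemma}
\noindent\textbf{Proof}\ Write $u=d/\ell$. Throughout the proof $u$ is small in terms of $\eta$. In particular $\ell\ge1/u$ is large.\medskip

$1)$\ \textbf{the map}

Set $r^2=(1-\eta/4)\ell$, $z(x)=x/\max(|x|,r)$ and $\Psi(x)=z(x)^{\otimes d}$. We have $|z|\le1$, and $z$ is $r^{-1}$-Lipschitz. Differentiating the tensor power gives
$$
|\nabla\Psi|^2\le d\sum_i|\partial_iz|^2+d(d-1)\sum_i\langle\partial_iz,z\rangle^2\le\frac{d\ell+d^2}{r^2}\le(1+\eta)d ,
$$
provided that $u\le\eta/2$. By (\ref{shell}), $\nu(|x|<r)\le\eta/2$.\medskip

$2)$\ \textbf{the exceptional set}

Let $q=d\log(1/u)$, so that $1\le q\le\ell/6$. For $\delta>0$ put
$$
H_y=\{x:|\langle z(x),y\rangle|\ge\delta\sqrt\ell\},\qquad \mathcal{B}=\{y:\nu(H_y)\ge e^{-q}\}.
$$
Let $Y$ have law $\nu$, and define $W=(X,\epsilon)$ as follows. If $Y\in\mathcal{B}$, sample $X$ from $\nu$ conditioned on $H_Y$, and let $\epsilon$ be the sign of $\langle z(X),Y\rangle$. Otherwise sample $X$ from $\nu$ and let $\epsilon=0$.

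Given $Y$, the law of $W$ has density at most $3e^q$ with respect to the product of $\nu$ and the uniform measure on $\{-1,0,1\}$. Thus $I(Y;W)\le q+\log3\le3q$. Since $|\epsilon z(X)|\le1$, Lemma \ref{info} gives
$$
\nu(\mathcal{B})\,\delta\sqrt\ell\le\E\langle\epsilon z(X),Y\rangle\le\Big(\E\big|\E[Y\,|\,W]\big|^2\Big)^{1/2}\le\big(C\ell\,u\log^C(1/u)\big)^{1/2}.
$$
With the same constant $C$, choose $\delta^2=4C\eta^{-2}u\log^C(1/u)$. Then $\nu(\mathcal{B})\le\eta/2$.\medskip

$3)$\ \textbf{the overlap}

Let $S=\{y\notin\mathcal{B}:|y|\ge r\}$. Then (\ref{t1}) holds. For $y\in S$ and $x\notin H_y$ we have $\langle z(x),z(y)\rangle^2\le\delta^2\ell/r^2\le2\delta^2$. Hence, for $y\in S$,
$$
\int\langle z(x),z(y)\rangle^{2d}d\nu(x)\le(2\delta^2)^d+e^{-q}\le(2\delta^2+u)^d\le u^{(1-\eta)d},
$$
where the last step holds for small $u$. This proves (\ref{t2}). \qed

\section{Proof of Proposition \ref{key}}

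After a rigid motion, $X\sim\mu$ is centered with covariance $\mathrm{diag}(\sigma_i^2)$. For $x\in\R^n$ write
$$
u=(x_1,\dots,x_m),\qquad v=(x_{m+1}/\sigma_{m+1},\dots,x_p/\sigma_p),
$$
and let $U,V$ be the corresponding random vectors. Let $Y=U+\sqrt tZ$, where $Z$ is an independent standard Gaussian vector in $\R^m$. Denote by $\varphi$ the density of $\sqrt tZ$, by $f$ the density of $Y$, and by $\mu_y$ the law of $X$ given $Y=y$. Thus
$$
f(y)\,d\mu_y(x)=\varphi(y-u)\,d\mu(x),
$$
and $\mu_y$ is log-concave. Applying (\ref{slice}) to the normalization of $U$, we get
\begin{align}\label{supf}
\sup f\le C^m/(\sigma_1\cdots\sigma_m).
\end{align}
If $m=0$, then $\R^m$ is a point, $\varphi=f=1$ and $\mu_y=\mu$.\medskip

$1)$\ \textbf{the covariance in a typical window}

In this step and the next, assume that $d\ge1$. We claim that there are a universal $c_0\in(0,1]$ and a set of \emph{good} points $y$, with $\Pp(Y\text{ is good})\ge0.99$, such that
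$$
\Gamma_y=\mathrm{Cov}(V\,|\,Y=y)
$$
has at least $p/2$ eigenvalues in $[c_0,\infty)$ for every good $y$. This is clear for $m=0$, so let $m\ge1$.

Put $\bar y_i=y_i/\sqrt{\sigma_i^2+t}$. The vector $(\bar Y,V)$ is isotropic and log-concave. Let $g$ be the density of $\bar Y$, and call $y$ good if $g(\bar y)\ge c^m$. For a small universal $c$,
$$
\Pp(Y\text{ is not good})\le\Pp(|\bar Y|^2>200m)+c^m\,\mathrm{Vol}_m\{|\bar y|^2\le200m\}\le0.01 .
$$

Fix a good $y$. Let $E$ be the span of the eigenvectors of the $m$ smallest eigenvalues of $\Gamma_y$, and let $P_E$ be the orthogonal projection on $E$. The vector $(\bar Y,P_EV)$ is isotropic and log-concave in dimension $2m$. By (\ref{slice}), its density is at most $C^{2m}$ everywhere. So the conditional density of $P_EV$ given $Y=y$ is at most $(C^2/c)^m$.

Under this conditional law, every ball of radius $c'\sqrt m$ has probability at most $1/2$, where $c'>0$ is universal. Hence the sum of the $m$ smallest eigenvalues of $\Gamma_y$ is at least $c'^2m/2$. The largest of them is then at least $c_0=\min(1,c'^2/2)$. The remaining eigenvalues are no smaller, and there are $p-2m\ge p/2$ of them. This proves the claim.\medskip

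$2)$\ \textbf{a tensor map in each window}

For a good $y$, let $E_y\subseteq\R^{p-m}$ be the spectral subspace of $\Gamma_y$ for $[c_0,\infty)$. The affine map
$$
T_y(x)=(\Gamma_y|_{E_y})^{-1/2}P_{E_y}\big(v-\E[V\,|\,Y=y]\big)
$$
sends $\mu_y$ to an isotropic log-concave measure on $E_y$. Its Lipschitz constant is at most $c_0^{-1/2}\sigma_p^{-1}$, and it does not depend on $u$.

Take $c_1=\frac12\min(1,c_2(0.01))$. Apply Lemma \ref{tensor} on $E_y$ with $\eta=0.01$, and pull the map and the set back by $T_y$. We get a map $\Psi_y:\R^n\to H_0=(\R^{p-m})^{\otimes d}$, not depending on $u$, and a set $S_y\subseteq\R^n$ such that
\begin{align}
&|\Psi_y|\le1,\qquad|\nabla\Psi_y|^2\le Cd/\sigma_p^2,\qquad\mu_y(S_y)\ge0.99,\qquad|\Psi_y|=1\text{ on }S_y,\label{w1}\\
&\iint_{S_y\times S_y}\langle\Psi_y(x),\Psi_y(x')\rangle^2d\mu_y(x)d\mu_y(x')\le\omega:=(2d/p)^{d/2}.\label{w2}
\end{align}
These objects are given by explicit formulas, so they depend measurably on $y$. If $y$ is not good, set $\Psi_y=0$ and $S_y=\emptyset$.

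When $d=0$, call every $y$ good and take $H_0=\R$, $\Psi_y=1$, $S_y=\R^n$ and $\omega=1$. Then (\ref{w1}) and (\ref{w2}) still hold.\medskip

$3)$\ \textbf{joining the windows}

Define $F,G:\R^n\to L^2(\R^m;H_0)$ by
$$
F(x)(y)=\sqrt{\varphi(y-u)}\,\Psi_y(x),\qquad G(x)(y)=\chi(x,y)\,F(x)(y),
$$
where $\chi(x,y)$ is the indicator of $\{x\in S_y,\ |y-u|^2\le100mt\}$. Then $|F|\le1$. Since $\int|\nabla\sqrt\varphi|^2dy=m/(4t)$, the map $F$ is Lipschitz and
$$
|\nabla F|^2\le\mathcal{E}:=\frac m{4t}+\frac{Cd}{\sigma_p^2}.
$$
By step 1, (\ref{w1}) and Markov's inequality, $\|G\|^2=\E\chi(X,Y)\ge0.97$. Consequently
\begin{align}\label{FG}
\|F\|^2\ge0.97,\qquad\|F-G\|^2=\|F\|^2-\|G\|^2\le0.03 .
\end{align}

$4)$\ \textbf{the overlap}

For $x,x'\in\R^n$ put $h_y(x,x')=\chi(x,y)\chi(x',y)\langle\Psi_y(x),\Psi_y(x')\rangle$. Where $\chi(x,y)=1$, we have
$$
\varphi(y-u)\ge J^{-1},\qquad J=(2\pi t)^{m/2}e^{50m}.
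$$
Also $\int\sqrt{\varphi(y-u)\varphi(y-u')}\,dy\le1$. By the Cauchy--Schwarz inequality,
\begin{align*}
\langle G(x),G(x')\rangle^2&\le\int\sqrt{\varphi(y-u)\varphi(y-u')}\;h_y(x,x')^2\,dy\\
&\le J\int\varphi(y-u)\varphi(y-u')\,h_y(x,x')^2\,dy .
\end{align*}
Integrating in $x$ and $x'$, and using (\ref{w2}) and (\ref{supf}), we obtain
$$
\iint\langle G(x),G(x')\rangle^2d\mu(x)d\mu(x')\le J\omega\int f(y)^2dy\le D:=C^m\omega\prod_{i=1}^m\frac{\sqrt t}{\sigma_i}.
$$
By (\ref{FG}), Lemma \ref{rank} applies with $\Lambda=2\mathcal{E}$ and $\kappa=1/2$. It gives $\cN_\mu(2\mathcal{E})\ge1/(16D)$, which implies (\ref{keyineq}). \qed

\section{comparison with the box and with the Gaussian measure}

For $\lambda>0$ set
$$
M(\lambda)=\#\Big\{j\in\mathbb{Z}_{\ge0}^n:\ \sum_{i=1}^nj_i^2/\sigma_i^2\le\lambda\Big\}.
$$
The next lemma reduces this count to the two kinds of terms in (\ref{keyineq}).

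\begin{lemma}\label{count}
Put $w_i=\lambda\sigma_i^2$ and assume that $w_1\ge1$. Let $\beta$ be the least number in $[1,\infty)$ such that
\begin{align}\label{beta}
w_i\log(i/\beta)\le\beta\qquad\text{for all }i\text{ with }w_i\ge1 .
\end{align}
Then $m=\#\{i:w_i>\beta\}$ satisfies $m\le e\beta$, and
\begin{align}\label{Mbound}
\log M(\lambda)\le\Theta+6\beta,\qquad\Theta=\frac12\sum_{i=1}^m\log\frac{w_i}\beta .
\end{align}
Moreover, either $\beta=1$, or there is an index $p>\beta$ with $w_p\ge1$ and $w_p\log(p/\beta)=\beta$.
\end{lemma}
\noindent\textbf{Proof}\ The last assertion follows from the minimality of $\beta$. If $w_i>\beta$, then (\ref{beta}) gives $i<e\beta$. Thus $m\le e\beta$.

A vector counted by $M(\lambda)$ has $j_i=0$ whenever $w_i<1$. With $\vartheta(s)=\sum_{a\ge0}e^{-sa^2}$, we therefore have
$$
M(\lambda)\le e^{2\beta}\prod_{i:\,w_i\ge1}\vartheta(2\beta/w_i).
$$
For $i\le e\beta$, the bound $\vartheta(s)\le1+\sqrt{\pi/(4s)}$ gives
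$$
\log\vartheta(2\beta/w_i)\le\log2+\tfrac12\log_+(w_i/\beta).
$$
For $i>e\beta$, (\ref{beta}) gives $2\beta/w_i\ge2\log(i/\beta)\ge2$. Since $\vartheta(s)\le1+2e^{-s}$ for $s\ge2$, these indices contribute at most $\sum_{i>e\beta}2\beta^2/i^2\le2\beta$ to the logarithm. Finally, $4+e\log2\le6$. \qed\medskip

\noindent\textbf{Proof of Theorem \ref{main}}\ It suffices to show that
\begin{align}\label{goal}
\cN_\mu(C\lambda)\ge M(\lambda),\qquad\lambda>0,
\end{align}
and then to take $\lambda=12\lambda_k(Q_\mu)/\pi^2$. If $\lambda\sigma_1^2<1$, then $M(\lambda)=1$ and the constant function gives (\ref{goal}). Otherwise we use the notation of Lemma \ref{count}, with $p=1$ when $\beta=1$. By (\ref{Mbound}), we need to prove that $\log\cN_\mu(C\lambda)\ge\Theta+6\beta$. Fix the universal constants
$$
R=4(6+4C_1),\qquad K=\max(16R^2,\,c_1^{-2}).
$$

$1)$\ \textbf{the case} $p>K\beta$

Here $\beta>1$. Put $s=p/\beta>K$, so that $w_p=\beta/\log s\ge1$. Choose
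$$
t=\beta/\lambda,\qquad d=\lceil Rw_p\rceil\le2Rw_p .
$$
Then $4m\le4e\beta\le p$ and
$$
\frac p{2d}\ge\frac{s\log s}{4R}\ge\sqrt s\ge c_1^{-1}.
$$
So Proposition \ref{key} applies, and $m/t+d/\sigma_p^2\le(e+2R)\lambda$. The first term on the right of (\ref{keyineq}) equals $\Theta$. The second is at least $\frac14Rw_p\log s=R\beta/4$. Also $m+1\le4\beta$. Therefore
$$
\log\cN_\mu(C\lambda)\ge\Theta+R\beta/4-4C_1\beta=\Theta+6\beta .
$$

$2)$\ \textbf{the case} $p\le K\beta$

In this case $p\ge\beta$ and $w_p\ge\beta/\log K$, including when $\beta=1$. Let $m'=\max(m,p)$. Then $\beta\le m'\le K\beta$, and $w_i\ge\beta/\log K$ for all $i\le m'$. Define the universal constant $R'$ by
$$
\tfrac12\log(R'/\log K)=6+2C_1 .
$$
Apply Proposition \ref{key} with $m'$ in place of both $m$ and $p$, with $d=0$, and with $t=\beta/(R'\lambda)$. We have $m'/t\le KR'\lambda$, and so
$$
\log\cN_\mu(C\lambda)\ge\frac12\sum_{i=1}^{m'}\log\frac{R'w_i}\beta-2C_1m'\ge\Theta+6m'\ge\Theta+6\beta .
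$$
This proves (\ref{goal}). \qed\medskip

\noindent\textbf{Proof of Theorem \ref{sharp}}\ Let $d_0=\lambda_k(\gamma_n)\ge1$. We may assume that $k<2^n$, so that $d_0\le n$ and
\begin{align}\label{binom}
2^{d_0-1}\le\binom{n+d_0-1}{d_0-1}\le k<\binom{n+d_0}{d_0}\le\Big(\frac{2en}{d_0}\Big)^{d_0}.
\end{align}
In particular $d_0\le3\log(k+1)\le3c(\varepsilon)n$. By the choice of $c(\varepsilon)$, the ratio $n/d_0$ can be made as large as we need in terms of $\varepsilon$.

Put $\delta=\varepsilon/4$, $\eta=\delta/100$ and $d=\lceil(1+\delta)d_0\rceil\le3d_0$. Take $\Psi$ and $S$ from Lemma \ref{tensor} with $\nu=\mu$. We apply Lemma \ref{rank} with $F=\Psi$, $G=\Psi1_S$, $\mathcal{E}=(1+\eta)d$ and $\Lambda=(1+\delta)d$. Since
$$
\|F\|^2-\mathcal{E}/\Lambda\ge\delta/2-2\eta=0.48\,\delta,\qquad\|F-G\|\le0.1\sqrt\delta,
$$
we may take $\kappa=0.59\sqrt\delta$. As $(1-\eta)d\ge(1+\delta/2)d_0$, we obtain
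$$
\cN_\mu(\Lambda)\ge\frac{\delta^2}{10}\Big(\frac nd\Big)^{(1-\eta)d}\ge\frac{\delta^2}{10}\Big(\frac n{3d_0}\Big)^{(1+\delta/2)d_0}\ge\Big(\frac{2en}{d_0}\Big)^{d_0}
$$
when $n/d_0$ is large enough. By (\ref{binom}), $\cN_\mu(\Lambda)\ge k+1$. Hence
$$
\lambda_k(\mu)\le(1+\delta)\big((1+\delta)d_0+1\big)\le(1+\varepsilon)(d_0+1).
$$
\qed\medskip

\noindent\textbf{Proof of Corollary \ref{cor}}\ Let $d=\lambda_k(\gamma_n)$, so that $1\le d\le n$.\medskip

$1)$\ \textbf{the upper bound}

Here all $\sigma_i$ equal one. If $d\le n/12$, counting zero-one vectors gives
$$
M(4d)\ge\binom n{4d}\ge\Big(\frac n{4d}\Big)^{4d}\ge\Big(\frac{2en}d\Big)^d\ge\binom{n+d}d .
$$
If $d>n/12$, the vectors in $\{0,1,2,3\}^n$ give $M(108d)\ge4^n\ge\binom{n+d}d$. In both cases (\ref{goal}) yields $\cN_\mu(Cd)\ge k+1$.\medskip

$2)$\ \textbf{the lower bound}

This part is a standard heat kernel argument; compare \cite{M18}. Jensen's inequality gives $b\ge1$. By \cite[Theorem 1.1]{OAI1},
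\begin{align}\label{lsi}
\mathrm{Ent}_\mu(g^2)\le2\rho\int|\nabla g|^2d\mu,\qquad\rho=Cb^2\ge1 .
\end{align}
After enlarging $C$, (\ref{lsi}) also holds for the convolution $\mu^\tau$ of $\mu$ with a centered Gaussian measure of covariance $\tau\,\mathrm{Id}$, for $0<\tau\le1$. Testing on smooth functions shows that $\lambda_k(\mu)\ge\limsup_{\tau\to0}\lambda_k(\mu^\tau)$. So we may assume that $\mu$ is centered, has a smooth positive log-concave density, satisfies (\ref{lsi}), and has $\int|x|^2d\mu\le2n$.

Let $p_s(x,y)$ be the kernel of $P_s=e^{sL}$ with respect to $\mu$. Wang's Harnack inequality \cite[Theorem 5.6.1]{BGL14} reads $(P_sg(x))^2\le P_s(g^2)(y)\,e^{|x-y|^2/(2s)}$. Integrating it in $y$ and using Jensen's inequality, we get
$$
\|p_{2\rho}(x,\cdot)\|_{L^2(\mu)}^2\le e^{(|x|^2+2n)/(4\rho)}.
$$
By (\ref{lsi}) and hypercontractivity \cite[Theorem 5.2.3]{BGL14}, $P_T$ is a contraction from $L^q(\mu)$ to $L^2(\mu)$ for $q=1+e^{-2T/\rho}$. Interpolate $L^q$ between $L^1$ and $L^2$, with exponent $\zeta=2(1-1/q)\le\min(1,2e^{-2T/\rho})$. This gives
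$$
p_{4\rho+2T}(x,x)=\|P_T\,p_{2\rho}(x,\cdot)\|_{L^2(\mu)}^2\le e^{\zeta(|x|^2+2n)/(4\rho)}.
$$
Herbst's argument gives $\int e^{\langle\xi,x\rangle}d\mu\le e^{\rho|\xi|^2/2}$. Averaging over a Gaussian $\xi$, we find $\int e^{\zeta|x|^2/(4\rho)}d\mu\le(1-\zeta/2)^{-n/2}\le e^{\zeta n/2}$. Thus $\mathrm{Tr}\,P_{4\rho+2T}\le e^{\zeta n}$, and
\begin{align}\label{trace}
\log(k+1)\le(4\rho+2T)\lambda_k(\mu)+2ne^{-2T/\rho},\qquad T\ge0 .
\end{align}

If $d=1$, the Poincar\'e inequality implied by (\ref{lsi}) gives $\lambda_k(\mu)\ge1/\rho$. Let $d\ge2$, so that $k\ge\binom{n+d-1}{d-1}\ge(1+n/d)^{d/2}$. Suppose that $\lambda_k(\mu)\le\varepsilon d/\rho$ for some $\varepsilon\in(0,1)$. Taking $2T=\rho\log(n/(\varepsilon d))$ in (\ref{trace}) gives
$$
\tfrac12\log(1+n/d)\le\varepsilon\big(6+\log(1/\varepsilon)+\log(n/d)\big).
$$
Since $n/d\ge1$, this fails for a small universal $\varepsilon$. Hence $\lambda_k(\mu)\ge cd/\rho$. \qed

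\begin{remark}
Theorem \ref{main} would follow from the existence of a $C$-Lipschitz map carrying $\mu$ to the uniform measure on $Q_\mu$. We do not know whether such a map exists, even for isotropic $\mu$. We have also not determined the best constant in Theorem \ref{main}.
\end{remark}

\end{document}
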